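\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\epsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\mathrm{d}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tU}{\mathtt{U}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\umu}{\underline{\mu}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the Benjamin-Feir figure ``8''\\
for Stokes waves in deep water}
\author{Claude}
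\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berti, Maspero and Ventura determined the four eigenvalues near zero of the deep water
waves equations linearized at a small Stokes wave, and showed that two of them trace a
figure ``8'' as the Floquet exponent varies. We give a short proof of their theorem,
including the block-diagonal form with analytic entries. Eliminating the surface
elevation leaves a scalar equation, which reduces to a symmetric $3\times3$ matrix.
A reflection symmetry and two kernel vectors fix the shape of this matrix at all orders
in the amplitude, and a single Taylor coefficient remains to be computed.
Two rescalings of the determinant then give the eigenvalues. We need neither
expansions of spectral projectors nor a block-diagonalization procedure.
\end{abstract}

\tableofcontents

\section{Introduction}

The periodic traveling waves found by Stokes \cite{Stokes} in 1847 are unstable, in deep
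water, under long-wave perturbations. This was discovered in the 1960s by Benjamin and
Feir \cite{BF}, Lighthill \cite{Li} and Zakharov \cite{Za}. Proofs came much later, by
Bridges-Mielke \cite{BrM} in finite depth and by Nguyen-Strauss \cite{NS} in infinite
depth. The computations of Deconinck-Oliveras \cite{DO} showed that the unstable spectrum
near the origin is a figure ``8'', and Berti-Maspero-Ventura \cite{BMV} proved it.
The purpose of this paper is to give a short and elementary proof of the result
of \cite{BMV}.

\smallskip
The setting is the following. Linearizing the water waves equations at the
$2\pi$-periodic Stokes wave of amplitude $\e$, in the frame of the wave, gives a system
$h_t=\cL_\e h$ with periodic coefficients. Its solutions $e^{\lambda t}e^{\im\mu x}f(x)$,
with $f$ periodic, correspond to the eigenvalues $\lambda$ of
$\cL_{\mu,\e}:=e^{-\im\mu x}\cL_\e e^{\im\mu x}$, see \eqref{Lmue}. For small $(\mu,\e)$
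four of these eigenvalues are near zero. All four are described in Theorem \ref{thm:full}.
We begin with the pair responsible for the instability.

The symbol $r(\e^{m_1}\mu^{n_1},\dots,\e^{m_p}\mu^{n_p})$, possibly with an index,
stands for a real analytic function of $(\mu,\e)$ near the origin which is bounded by
$C\sum_j|\e|^{m_j}|\mu|^{n_j}$.

\begin{teo}\label{thm:eight}
{\rm (\cite[Theorem 1.1]{BMV})}
There are $\e_1,\mu_0>0$, a real analytic function
\begin{equation}\label{delta}
\delta(\mu,\e)=8\e^2\big(1+r_0(\e,\mu)\big)-\mu^2\big(1+r_0'(\e,\mu)\big)
\end{equation}
and an analytic function $\umu:[0,\e_1)\to[0,\mu_0)$, $\umu(\e)=2\sqrt2\,\e(1+r(\e))$,
with the following properties. For each $\e\in[0,\e_1)$ the operator $\cL_{\mu,\e}$ has
two eigenvalues
\begin{equation}\label{eig}
\lambda_1^\pm(\mu,\e)=
\begin{cases}
\frac\im2\mu+\im r(\mu\e^2,\mu^3)\pm\frac\mu8\sqrt{\delta(\mu,\e)}\,, & 0\le\mu<\umu(\e)\,,\\[1mm]
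\frac\im2\umu(\e)+\im r(\e^3)\,, & \mu=\umu(\e)\,,\\[1mm]
\frac\im2\mu+\im r(\mu\e^2,\mu^3)\pm\im\frac\mu8\sqrt{-\delta(\mu,\e)}\,, & \umu(\e)<\mu<\mu_0\,.
\end{cases}
\end{equation}
Moreover $\delta>0$ for $0<\mu<\umu(\e)$, and $\delta<0$ for $\umu(\e)<\mu<\mu_0$.
\end{teo}

A few comments are in order.
\\[1mm]
\indent 1. As $\mu$ grows from $0$ to $\umu(\e)$, the two eigenvalues leave the origin on
opposite sides of the imaginary axis and meet again on it. This is the upper loop of the
``8''. The lower loop is its complex conjugate and corresponds to $\mu<0$.
\\[1mm]
\indent 2. In \cite{BMV} the remainder in \eqref{eig} is $r(\mu\e^2,\mu^2\e,\mu^3)$.
Our argument shows at no extra cost that there is no term $\mu^2\e$.
\\[1mm]
\indent 3. The eigenvalues are not analytic where they collide, but their sum and the
square of their difference are. We work only with these two functions.

\smallskip
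The difficulty of the problem is that the four eigenvalues bifurcate from a defective one,
at two different scales, $\mu$ and $\sqrt\mu$, and that certain terms must be shown to
vanish at \emph{every} order in $\e$. The proof in \cite{BMV} builds a symplectic basis of
the spectral subspace by Kato's transformation, expands it by residue calculus, modifies it,
expands the resulting $4\times4$ matrix entry by entry, and decouples the matrix in three
steps. The method extends to finite depth \cite{BMVfin}.
The Lyapunov-Schmidt reduction of \cite{NS} describes the branches near the crossing of
the ``8'', and Hur-Yang \cite{HY} and Yang \cite{Ya} prove the instability by a periodic
Evans function. Recently Dyachenko-Marangell-Pelinovsky \cite{DMP} derived normal forms
for the spectral bands in conformal variables. For small waves they obtain
$(\lambda-\frac\im2\mu)^2=\frac{\mu^2}{64}(8\e^2-\mu^2)+\cO(\e^6+\mu^6)$,
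which does not decide the sign of the right-hand side near the collisions.
Chen-Nguyen \cite{CN} and Hsiao-Hur-Yang \cite{HHY} obtain the figure ``8'' for nonzero
constant vorticity. They use Kato's transformation and a second order expansion of the
reduced matrix.

We eliminate the surface elevation \emph{before} reducing to finite dimension.
The Jordan block of the flat surface then disappears: one gets a scalar operator which, at
$\e=0$, is diagonal in the Fourier basis and degenerates only on the modes $0,\pm1$.
These three fixed modes replace the parameter-dependent basis of \cite{BMV}. Symmetry gives
all the required cancellations at once, and the only second order computation is the
few lines of Lemma \ref{lem:m}.

The individual tools are known. The form of the operator, the use of the kernel vectors
generated by the symmetries, and the study of a reduced determinant come from \cite{NS}.
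Reading the modulational eigenvalues from the Newton diagram of a determinant appears in
Bronski-Johnson \cite{BJ} and in \cite{DMP}, and Schur complements are used for this purpose
in \cite{LBJM}. Reversibility is exploited throughout \cite{BMV}. Parity arguments valid at
all orders in $\e$ also appear in \cite{CN,HHY}, as do the variable $\sqrt\mu$ \cite{CN}
and the rescaling by $\mu$ \cite{HHY}. What we add is the scalar three-mode reduction, and
the observation that it yields the whole theorem with almost no computation.

\section{The Benjamin-Feir spectrum in deep water}\label{sec:2}

We first define the operator $\cL_{\mu,\e}$, and then state the complete result.
\\[1mm]
{\bf The Stokes waves.}
With unit gravity, and in a frame moving at speed $c$, the surface elevation $\eta$ and the
trace $\psi$ of the velocity potential solve
\begin{equation}\label{WW}
\eta_t=c\eta_x+G(\eta)\psi\,,\qquad
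\psi_t=c\psi_x-\eta-\frac{\psi_x^2}{2}+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}\,,
\end{equation}
where $G(\eta)$ is the Dirichlet-Neumann operator of the domain $\{y<\eta(x)\}$.
The Stokes waves are the steady $2\pi$-periodic solutions, with $\eta_\e$ even and
$\psi_\e$ odd,
$$
\eta_\e=\e\cos x+\tfrac{\e^2}2\cos2x+\cO(\e^3)\,,\quad
\psi_\e=\e\sin x+\tfrac{\e^2}2\sin2x+\cO(\e^3)\,,\quad
c_\e=1+\tfrac{\e^2}2+\cO(\e^3)\,.
$$
They depend analytically on $\e$ in spaces of analytic periodic functions, see \cite{BMVan}
and \cite[Proposition 2.2]{NS}.
\\[1mm]
{\bf The linearized equations.}
We recall the standard form of the linearization, from \cite[Section 3]{NS}. Let
$$
B:=\frac{(\pa_x\psi_\e-c_\e)\,\pa_x\eta_\e}{1+(\pa_x\eta_\e)^2}\,,\qquad
V:=\pa_x\psi_\e-B\,\pa_x\eta_\e\,,
$$
and let $X(x)=x+\cO(\e)$ be the odd solution of $X=x+\mathcal H[\eta_\e\circ X]$, where
$\mathcal H$ is the Hilbert transform. It is analytic in $\e$ by the implicit function
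theorem. Write a perturbation $(\hat\eta,\hat\psi)$ of the Stokes wave in the unknowns
\begin{equation}\label{uv}
u:=X_x\,(\hat\eta\circ X)\,,\qquad v:=(\hat\psi-B\hat\eta)\circ X\,.
\end{equation}
Then the linearization of \eqref{WW} is $h_t=\cL_\e h$ for $h=(u,v)$, where $D:=-\im\pa_x$ and
$$
\cL_\e=\begin{bmatrix}\im DP&|D|\\-A&\im PD\end{bmatrix},\qquad
P:=\frac{c_\e-V\circ X}{X_x}\,,\qquad A:=\frac{1+((V-c_\e)B_x)\circ X}{X_x}\,.
$$
Here and below, functions act by multiplication and products of operators are compositions.
The functions $P,A$ (called $1+p_\e$, $1+a_\e$ in \cite{BMV}) are real, even, and analytic
in $\e$ with values in $H^2(\bT)$. Up to $\cO(\e^3)$ one has
$X=x+\e\sin x+\e^2\sin2x$, $V\circ X=\e\cos x+\e^2\cos2x$ and
$((V-c_\e)B_x)\circ X=-\e\cos x+\e^2(1-\cos2x)$, so that \cite[Lemma 3.7]{NS}
\begin{equation}\label{PA}
A=1-2\e\cos x+\e^2(2-2\cos2x)+\cO(\e^3)\,,\qquad P=A-\tfrac12\e^2+\cO(\e^3)\,.
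\end{equation}
Clearly $\cL_\e(0,1)=0$. Differentiating the steady equations in $x$ shows that
$(\pa_x\eta_\e,\pa_x\psi_\e)$ is a steady solution of the linearized ones. By \eqref{uv},
\begin{equation}\label{kernel}
\cL_\e(u_\e,v_\e)=0\,,\qquad u_\e:=(\eta_\e\circ X)_x\ \text{ odd}\,,\qquad
v_\e:=V\circ X=\e\cos x+\cO(\e^2)\ \text{ even}\,.
\end{equation}
These facts are all that we use about water waves.
\\[1mm]
{\bf The Floquet operator.}
Set $D_\mu:=D+\mu$. For $0\le\mu<\frac12$ one has $|D_\mu|=|D|+\mu(\sgn D+\Pi_0)$, where
$\Pi_0$ is the mean value and $\sgn0:=0$. Hence
\begin{equation}\label{Lmue}
\cL_{\mu,\e}=\begin{bmatrix}\im D_\mu P&|D|+\mu(\sgn D+\Pi_0)\\-A&\im PD_\mu\end{bmatrix}
\colon H^1(\bT,\bC^2)\to L^2(\bT,\bC^2)\,.
\end{equation}
This formula defines an analytic family for small complex $(\mu,\e)$.
\\[1mm]
{\bf The spectrum near zero.}
For $\e=0$ and $0\le\mu<\frac12$ the eigenvalues are
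\begin{equation}\label{flat}
\lambda_k^\pm(\mu)=\im\big(\pm k+\mu\mp\sqrt{|k\pm\mu|}\big)\,,\qquad k\in\bZ\,.
\end{equation}
At $\mu=0$ the four with $k=0,1$ vanish, and the others have modulus at least
$2-\sqrt2>\frac12$. The generalized kernel of $\cL_{0,0}$ is spanned by
\begin{equation}\label{V00}
(\cos x,\sin x)\,,\quad(1,0)\,,\quad(-\sin x,\cos x)\,,\quad(0,1)\,.
\end{equation}
By a Neumann series, the Riesz projector
$\cP_{\mu,\e}:=\frac1{2\pi\im}\oint_{|\lambda|=1/2}(\lambda-\cL_{\mu,\e})^{-1}\de\lambda$
is defined and continuous from $L^2$ to $H^1$, and depends continuously on small $(\mu,\e)$.
So its range $\cV_{\mu,\e}$, the spectral subspace of the disc $|\lambda|<\frac12$, has
dimension four \cite[I-\S4.6, III-\S6.4]{Kato}. The image of \eqref{V00} under
$\cP_{\mu,\e}$ is a continuous basis of $\cV_{\mu,\e}$, so the characteristic polynomial of
$\cL_{\mu,\e}|_{\cV_{\mu,\e}}$ is continuous in $(\mu,\e)$.

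\begin{teo}\label{thm:full}
{\bf (The four eigenvalues near zero)} {\rm (\cite[Theorem 2.3]{BMV})}
There are $\e_0,\mu_0>0$ such that, for $0\le\mu<\mu_0$ and $0\le\e<\e_0$, the matrix of
$\cL_{\mu,\e}|_{\cV_{\mu,\e}}$ in a suitable basis is $\mathrm{diag}(\tU,\tS)$, where
\begin{equation}\label{US}
\tU=\begin{pmatrix}\im\mu t&-\frac{\mu^2}8\big(1+r_0(\e,\mu)\big)\\[1mm]
\frac{\mu^2}8\big(1+r_1(\e,\mu)\big)-\e^2&\im\mu t\end{pmatrix},\qquad
\tS=\begin{pmatrix}\im\mu\alpha&\mu\\[1mm]-\beta^2&\im\mu\alpha\end{pmatrix},
\end{equation}
and $t,\alpha,\beta$ are real analytic functions of $(\mu,\e)$ of the form
\begin{equation}\label{tab}
t=\tfrac12+r(\e^2,\mu^2)\,,\qquad\alpha=1+r_2(\e^2)\,,\qquad\beta=1+r_3(\e^2)\,.
\end{equation}
With $\delta$ as in \eqref{delta}, and $\sqrt\delta:=\im\sqrt{-\delta}$ if $\delta<0$,
the eigenvalues of $\tU$ and of $\tS$ are respectively
\begin{equation}\label{four}
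\lambda_1^\pm(\mu,\e)=\im\mu t\pm\frac\mu8\sqrt\delta\,,\qquad
\lambda_0^\pm(\mu,\e)=\im\mu\alpha\mp\im\sqrt\mu\,\beta\,.
\end{equation}
Thus $\lambda_0^\pm$ are purely imaginary, and $\lambda_1^\pm$ have nonzero real part
exactly when $\mu>0$ and $\delta>0$. For $\e=0$ the eigenvalues \eqref{four} reduce to
\eqref{flat} with $k=1$ and $k=0$.
\end{teo}

\begin{rmk}
The matrices \eqref{US} have the form stated in \cite{BMV}, where the remainders called
$r_1'$ and $r_{10}$ there are now zero. The statement in \cite{BMV} imposes no condition on
the basis, although the proof given there produces one which is analytic and symplectic.
Appendix \ref{app} shows that our method also gives an analytic basis. It is not needed
for the theorems, and we do not pursue the symplectic normalization.
\end{rmk}

\noindent{\bf Scheme of the proof.}
In Section \ref{sec:red} we show that $\lambda=\im\sigma$ is an eigenvalue exactly when the
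determinant $\Delta(\sigma,\mu,\e)$ of a $3\times3$ matrix vanishes. In Section \ref{sec:exp}
we prove that, for every $\e$, the Taylor series of $\Delta$ in $(\sigma,\mu)$ begins with
$\mu$ times a quadratic form. In Section \ref{sec:split} the substitution $\sigma=\mu\tau$
isolates $\lambda_1^\pm$ and the substitution $\sigma=\sqrt\mu\,\nu$ isolates $\lambda_0^\pm$.
The block-diagonal form then follows by comparing Jordan forms.

\section{Reduction to three Fourier modes}\label{sec:red}

The second component of $(\cL_{\mu,\e}-\im\sigma)(u,v)$ vanishes if and only if
\begin{equation}\label{u}
u=\im A^{-1}(PD_\mu-\sigma)v\,.
\end{equation}
In this case $u,v\in H^1$ if and only if $v\in H^2$, and the first component equals $Tv$, where
\begin{equation}\label{T}
T=T(\sigma,\mu,\e):=|D|+\mu(\sgn D+\Pi_0)-(D_\mu P-\sigma)A^{-1}(PD_\mu-\sigma)
\colon H^2(\bT)\to L^2(\bT)\,.
\end{equation}
The operator $T(0,0,0)$ is the Fourier multiplier $|k|-k^2$, which vanishes only for
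$k=0,\pm1$. Let $\Pi$ be the orthogonal projector on these three modes, and
$\Pi_\perp:=\mathrm{Id}-\Pi$. Since $|k|-k^2\le-k^2/2$ for $|k|\ge2$, the operator
$T_\perp:=\Pi_\perp T\Pi_\perp$ is invertible from $\Pi_\perp H^2$ to $\Pi_\perp L^2$ for all
small complex $(\sigma,\mu,\e)$. We can therefore form the Schur complement
\begin{equation}\label{M}
M=M(\sigma,\mu,\e):=\Pi T\Pi-\Pi T\,T_\perp^{-1}\,\Pi_\perp T\Pi\,.
\end{equation}
We identify it with its matrix $(M_{jk})_{j,k\in\{0,+,-\}}$ in the basis
$$
e_0:=1\,,\qquad e_\pm:=\tfrac1{\sqrt2}(e^{\im x}\pm e^{-\im x})\,,
$$
which is orthonormal for the scalar product $(f,g):=\frac1{2\pi}\int_\bT f\bar g\,\de x$.

\begin{lem}\label{lem:red}
The matrix $M$ is analytic near the origin of $\bC^3$, symmetric, and real for real
$(\sigma,\mu,\e)$. The map $(u,v)\mapsto\Pi v$ is an isomorphism from
$\ker(\cL_{\mu,\e}-\im\sigma)$ onto $\ker M(\sigma,\mu,\e)$.
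\end{lem}

\begin{proof}
The operator $T$ is analytic, hence so is $M$. For real parameters $T$ is a symmetric
operator, and its matrix in the Fourier basis is real because $P$ and $A^{-1}$ are real and
even. So $M$ is real and symmetric, and the symmetry extends to complex parameters by
analyticity. Finally let $\xi:=\Pi v$. Then $\Pi_\perp Tv=0$ if and only if
\begin{equation}\label{v}
v=\xi-T_\perp^{-1}\Pi_\perp T\xi\,,
\end{equation}
and in this case $Tv=M\xi$. Together with \eqref{u}, this proves the last claim.
\end{proof}

\section{Expansion of the reduced matrix}\label{sec:exp}

We write $\cO_n$ for an analytic function of $(\sigma,\mu,\e)$ which, for \emph{every} small
$\e$, vanishes to order at least $n$ at $(\sigma,\mu)=(0,0)$.

\begin{prop}\label{prop:det}
The determinant $\Delta:=\det M$ satisfies
\begin{align}
\Delta(\sigma,\mu,0)&=\big(\mu-(\sigma-\mu)^2\big)\big((\sigma-\mu)^4-(2\sigma-\mu)^2\big)\,,
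\qquad\pa_\e\Delta(\sigma,\mu,0)=0\,,\label{det0}\\
\Delta(\sigma,\mu,\e)&=\mu\big(m(\e)\,q_\e(\sigma,\mu)-\ell_\e(\sigma,\mu)^2\big)+\cO_4\,,\label{det3}
\end{align}
where $\ell_\e$ is a linear form and $q_\e$ a quadratic form, both analytic in $\e$, and
\begin{equation}\label{lqm}
\ell_0=2\sigma-\mu\,,\qquad q_0=-(\sigma-\mu)^2\,,\qquad m(\e)=2\e^2+\cO(\e^3)\,.
\end{equation}
\end{prop}

The proof consists of three short lemmata.

\begin{lem}\label{lem:flat}
{\bf (The flat surface)} The identities \eqref{det0} hold, and
\begin{equation}\label{M0}
M(\sigma,\mu,0)=\begin{pmatrix}\mu-(\sigma-\mu)^2&0&0\\
0&-(\sigma-\mu)^2&2\sigma-\mu\\0&2\sigma-\mu&-(\sigma-\mu)^2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
At $\e=0$ the operator $T$ is a Fourier multiplier. Its symbol is $\mu-(\sigma-\mu)^2$ at
$k=0$ and $\pm(2\sigma-\mu)-(\sigma-\mu)^2$ at $k=\pm1$. So $\Pi T\Pi_\perp$ and
$\Pi_\perp T\Pi$ are $\cO(\e)$, and $M=\Pi T\Pi+\cO(\e^2)$. This gives \eqref{M0} and the first
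identity in \eqref{det0}. By \eqref{PA}, the operator $\pa_\e T|_{\e=0}$ shifts frequencies by
$\pm1$. Thus, at $\e=0$ and in the basis $1,e^{\pm\im x}$, the matrix $M$ is diagonal while
$\pa_\e M$ has zero diagonal. Hence $\pa_\e\det M=0$ there.
\end{proof}

The next lemma contains all the cancellations that we need at higher orders in $\e$.

\begin{lem}\label{lem:shape}
{\bf (The shape of $M$)} There are a linear form $\ell_\e$ and a quadratic form $q_\e$ in
$(\sigma,\mu)$, and a number $m(\e)$, all analytic in $\e$, such that
\begin{equation}\label{shape}
M=\begin{pmatrix}\mu+\cO_2&\cO_2&\cO_1\\
\cO_2&q_\e+\cO_4&\ell_\e+\cO_3\\
\cO_1&\ell_\e+\cO_3&m(\e)+\cO_2\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
The reflection $(Rf)(x):=f(-x)$ commutes with $P$, $A$ and $\Pi$, and changes $D$ into $-D$.
By \eqref{T}, conjugating $T-\mu\Pi_0$ by $R$ therefore amounts to replacing $(\sigma,\mu)$ by
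$(-\sigma,-\mu)$. The same is true of its Schur complement, which is $M-\mu\Pi_0$ because
$\Pi_0=\Pi\,\Pi_0\Pi$. In our basis $R=\mathrm{diag}(1,1,-1)$. Hence, as functions of
$(\sigma,\mu)$,
$$
M_{00}-\mu\,,\ M_{0+}\,,\ M_{++}\,,\ M_{--}\ \text{ are even}\,,\qquad
M_{0-}\,,\ M_{+-}\ \text{ are odd}\,.
$$
It remains to see that $M_{00}$, $M_{0+}$ and $M_{++}$ vanish at $\sigma=\mu=0$.
By \eqref{kernel} and Lemma \ref{lem:red}, the kernel of $M(0,0,\e)$ contains $\Pi1$ and
$\Pi v_\e$. For small real $\e\ne0$ these vectors span the same plane as $e_0$ and $e_+$.
So $M(0,0,\e)e_0=M(0,0,\e)e_+=0$, and by analyticity this holds for all small $\e$.
\end{proof}

\begin{lem}\label{lem:m}
{\bf (The Benjamin-Feir coefficient)} One has $m(\e)=2\e^2+\cO(\e^3)$.
\end{lem}

\begin{proof}
At $\sigma=\mu=0$ we have $T=|D|+\pa_xQ\,\pa_x$ where, by \eqref{PA},
$$
Q:=P^2/A=A-\e^2+\cO(\e^3)=1-2\e\cos x+\e^2(1-2\cos2x)+\cO(\e^3)\,.
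$$
Thus $Q\cos x=\cos x-\e(1+\cos2x)-\e^2\cos3x+\cO(\e^3)$ and
$$
T\sin x=2\e\sin2x+3\e^2\sin3x+\cO(\e^3)\,.
$$
Now $e_-=\im\sqrt2\sin x$, and $T(0,0,0)\sin2x=-2\sin2x$. So \eqref{M} gives
$$
m(\e)=(Te_-,e_-)-\big(T_\perp^{-1}\Pi_\perp Te_-,\Pi_\perp Te_-\big)
=0-\frac{(2\e)^2}{-2}+\cO(\e^3)\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
By \eqref{shape}, the terms $M_{0+}^2M_{--}$, $M_{0-}^2M_{++}$ and $M_{0+}M_{+-}M_{0-}$ of the
determinant are $\cO_4$. Hence $\Delta=M_{00}(M_{++}M_{--}-M_{+-}^2)+\cO_4$, which is
\eqref{det3}. The values of $\ell_0$ and $q_0$ are read from \eqref{M0}.
\end{proof}

\section{Splitting of the eigenvalues}\label{sec:split}

\subsection{The Benjamin-Feir pair}

\begin{lem}\label{lem:BF}
There are real analytic functions $t$ and $\delta$, of the form \eqref{tab} and \eqref{delta},
such that $\Delta(\sigma,\mu,\e)=0$ for $\im\sigma=\im\mu t\pm\frac\mu8\sqrt\delta$.
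For $\e=0$ and $\mu\ge0$ these two numbers are $\lambda_1^\pm(\mu)$.
\end{lem}

\begin{proof}
Since $\Delta=\cO_3$, the function
$$
F_1(\tau,\mu,\e):=\mu^{-3}\Delta(\mu\tau,\mu,\e)
$$
is analytic for $|\tau|<2$ and small $(\mu,\e)$. By \eqref{det0},
$F_1(\tau,0,0)=-(2\tau-1)^2$. By Rouch\'e's theorem, for small $(\mu,\e)$ the function $F_1$
has exactly two zeros $\tau_\pm$, counted with multiplicity, inside the circle
$\gamma:=\{|\tau-\frac12|=\frac12\}$. The power sums
$$
\tau_+^j+\tau_-^j=\frac1{2\pi\im}\oint_\gamma\tau^j\,\frac{\pa_\tau F_1}{F_1}\,\de\tau\,,
\qquad j=1,2\,,
$$
are analytic in $(\mu,\e)$. They are real for real $(\mu,\e)$, because the zeros are then
symmetric under conjugation, and by \eqref{det0} their $\e$-derivative vanishes at $\e=0$.
The same three properties hold for
$$
t:=\tfrac12(\tau_++\tau_-)\,,\qquad\delta:=-16(\tau_+-\tau_-)^2\,,
$$
and the two numbers $\im\mu\tau_\pm$ are $\im\mu t\pm\frac\mu8\sqrt\delta$. In particular
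\begin{equation}\label{tdelta}
t(\mu,\e)=t(\mu,0)+r(\e^2)\,,\qquad\delta(\mu,\e)=\delta(\mu,0)+\e^2b(\mu,\e)\,,
\end{equation}
with $b$ real analytic. So it is enough to compute on the two axes.
\\[1mm]
$\bullet$ \emph{The axis $\e=0$.} By \eqref{det0} the zeros solve $2\tau-1=\pm\mu(\tau-1)^2$,
so that
$$
\tau_\pm=1-\frac1{1+\sqrt{1\pm\mu}}=\frac12\pm\frac\mu8+\cO(\mu^2)\,,\qquad
\im\mu\tau_\pm=\lambda_1^\pm(\mu)\,.
$$
Hence $t(\mu,0)=\frac12+r(\mu^2)$ and $\delta(\mu,0)=-\mu^2(1+r_0'(\mu))$.
\\[1mm]
$\bullet$ \emph{The axis $\mu=0$.} By \eqref{det3}, $F_1(\cdot,0,\e)$ is the quadratic polynomial
$m(\e)q_\e(\tau,1)-\ell_\e(\tau,1)^2$. Use the variable $y:=\ell_\e(\tau,1)$, an affine function
of $\tau$ with slope $2+\cO(\e)$. By \eqref{lqm}, $q_\e(\tau,1)=-\frac14(1-y)^2+\cO(\e)$ and
\begin{equation}\label{quadr}
-F_1=y^2+\tfrac12\e^2(1-y)^2+\cO(\e^3)\,,
\end{equation}
where the remainders are quadratic polynomials in $y$ with coefficients of the stated size.
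The roots of \eqref{quadr} satisfy $(y_+-y_-)^2=-2\e^2+\cO(\e^3)$. Therefore
$\delta(0,\e)=8\e^2+\cO(\e^3)$, that is, $b(0,0)=8$.

Inserting these values in \eqref{tdelta} gives \eqref{delta} and the expansion of $t$.
\end{proof}

\subsection{The purely imaginary pair}

\begin{lem}\label{lem:S}
There are real analytic functions $\alpha,\beta$, of the form \eqref{tab}, such that
$\Delta(\sigma,\mu,\e)=0$ for $\sigma=\mu\alpha\pm\sqrt\mu\,\beta$.
\end{lem}

\begin{proof}
By \eqref{det3}, each monomial $\sigma^j\mu^k$ in $\Delta$ has $j+2k\ge4$. So
$$
F_0(\nu,s,\e):=s^{-4}\Delta(s\nu,s^2,\e)
$$
is analytic for $|\nu|<2$ and small $(s,\e)$. By \eqref{det0}, $F_0(\nu,0,0)=4\nu^2(\nu^2-1)$
has a simple zero at $\nu=1$, which the implicit function theorem continues to a real analytic
zero $\nu(s,\e)$. Again by \eqref{det0}, $\nu(s,0)=1+s$ and $\pa_\e\nu(s,0)=0$. Separating the
even and odd powers of $s$, we write $\nu(s,\e)=\beta(s^2,\e)+s\,\alpha(s^2,\e)$, with $\alpha$
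and $\beta$ as in \eqref{tab}. It remains to take $s=\pm\sqrt\mu$.
\end{proof}

\subsection{Jordan forms and proof of the main results}

\noindent{\sc Proof of Theorem \ref{thm:full}.}
Take $t,\delta,\alpha,\beta$ from Lemmata \ref{lem:BF} and \ref{lem:S}, and define $\tU,\tS$ by
\eqref{US} with $1+r_1:=(1+r_0')/(1+r_0)$. The product of the off-diagonal entries of $\tU$ is
$\mu^2\delta/64$. So $\mathrm{diag}(\tU,\tS)$ has the eigenvalues \eqref{four}, and they reduce
to \eqref{flat} for $\e=0$. We have to prove that $\mathrm{diag}(\tU,\tS)$ is similar to
$L:=\cL_{\mu,\e}|_{\cV_{\mu,\e}}$. By Lemma \ref{lem:red}, the numbers \eqref{four} are
eigenvalues of $L$. For small $\mu>0$ we have $\lambda_0^+\ne\lambda_0^-$ and
$|\lambda_1^\pm|<\mu<|\lambda_0^\pm|$.
\\[1mm]
\indent 1. \emph{The case $\mu>0$, $\delta\ne0$.} The four eigenvalues are distinct and
$\dim\cV_{\mu,\e}=4$, so the similarity holds. These parameters are dense in the rectangle
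$[0,\mu_0)\times[0,\e_0)$. By continuity, $L$ and $\mathrm{diag}(\tU,\tS)$ have the same
characteristic polynomial on the whole rectangle.
\\[1mm]
\indent 2. \emph{The case $\mu>0$, $\delta=0$.} The only multiple eigenvalue is the double one
$\im\mu t$. The matrix $\tU$ is not scalar, so it is similar to a Jordan block. At
$\sigma=\mu t$, \eqref{shape} gives
$$
M_{00}M_{++}-M_{0+}^2=\mu^3\big(q_\e(t,1)+\cO(\mu)\big)\ne0\,,
$$
since $q_0(\frac12,1)=-\frac14$. So $\dim\ker M=1$, and by Lemma \ref{lem:red} $L$ has a Jordan
block too.
\\[1mm]
\indent 3. \emph{The case $\mu=0$.} Both maps are nilpotent. Since
$M(0,0,\e)=\mathrm{diag}(0,0,m(\e))$, Lemmata \ref{lem:red} and \ref{lem:m} show that $L$ has
rank one for $\e=0$ and rank two for $\e>0$. The same holds for $\mathrm{diag}(\tU,\tS)$, whose
square is zero. This settles $\e=0$, and for $\e>0$ it suffices to prove that $L^2=0$.
The involution $\rho(u,v):=(Ru,-Rv)$ anticommutes with $\cL_{0,\e}$, hence commutes with
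$\cP_{0,\e}$. So $\cV_{0,\e}=\cV^+\oplus\cV^-$, with $\rho=\pm1$ on $\cV^\pm$, and $L$ maps
$\cV^+$ into $\cV^-$. The projectors $\frac12(1\pm\rho)\cP_{0,\e}$ are continuous in $\e$ and have
rank two at $\e=0$, by \eqref{V00}. Thus $\dim\cV^-=2$, and $\cV^-$ is spanned by the kernel
vectors $(0,1)$ and $(u_\e,v_\e)$ of \eqref{kernel}. Hence $L\cV^-=0$ and $L^2=0$.\qed

\medskip
\noindent{\sc Proof of Theorem \ref{thm:eight}.}
For $\mu,\e\ge0$, the function $-\delta$ has the same sign as
$$
\varphi(\mu,\e):=\mu-2\sqrt2\,\e\,\sqrt{\frac{1+r_0(\e,\mu)}{1+r_0'(\e,\mu)}}\,.
$$
This function is analytic, vanishes at the origin, and $\pa_\mu\varphi=1+\cO(\e)$. By the implicit
function theorem it has an analytic zero $\umu(\e)=2\sqrt2\,\e(1+r(\e))$. If $\e_1$ is small and
$0\le\e<\e_1$, then $\umu(\e)\in[0,\mu_0)$ and $\varphi$ is increasing in $\mu\in[0,\mu_0)$.
This gives the sign of $\delta$, and \eqref{eig} follows from \eqref{four} and \eqref{tab}.\qed

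\appendix

\section{An analytic choice of the basis}\label{app}

The following complement is not used above.

\begin{prop}
The basis in Theorem \ref{thm:full} can be chosen analytic in $(\mu,\e)$ near $(0,0)$, with values
in $H^1(\bT,\bC^2)$.
\end{prop}

\begin{proof}
For $\xi$ in the range of $\Pi$, let $E\xi:=(u,v)$ be given by \eqref{v} and \eqref{u}. Then $E$ is
analytic in $(\sigma,\mu,\e)$ and $(\cL_{\mu,\e}-\im\sigma)E\xi=(M\xi,0)$. We take for $\xi$
suitable columns of the adjugate of $M$.
\\[1mm]
{\bf The block $\tS$.}
By \eqref{shape} the first column of the adjugate is $\cO_2$. At $(\sigma,\mu)=(s\nu(s,\e),s^2)$ it
is therefore $s^2\xi$, with $\xi(s,\e)$ analytic and $M\xi=0$. Write $E\xi=g_0+sg_1$, with $g_0,g_1$
analytic in $(\mu,\e)$. Separating the even and odd powers of $s$ in the eigenvalue equation gives
$$
(\cL_{\mu,\e}-\im\mu\alpha)g_0=\im\mu\beta g_1\,,\qquad(\cL_{\mu,\e}-\im\mu\alpha)g_1=\im\beta g_0\,.
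$$
So $\cL_{\mu,\e}$ acts on the pair $(\im\beta g_1,g_0)$ by the matrix $\tS$. For $\e=0$ one finds
$E\xi=-4(1+s)(-\im s,1)$. Thus, at $\mu=\e=0$, $g_0$ and $g_1$ are independent constant vectors.
\\[1mm]
{\bf The block $\tU$.}
By \eqref{shape} the last column of the adjugate is $-\mu\ell_\e e_++\cO_3$. At $\sigma=\mu\tau$ it
is therefore $-\mu^2\xi$, with $\xi=\ell_\e(\tau,1)e_++\cO(\mu)$ analytic and $M\xi=-\mu F_1e_-$.
Put $z:=\tau-t$ and $w:=z^2+\delta/64=(\tau-\tau_+)(\tau-\tau_-)$. For an analytic function
$\kappa(\e)$ to be chosen, set
$$
h:=(1+\kappa z)E\xi\,,\qquad h_j:=\frac1{2\pi\im}\oint_\gamma\frac{z^{1-j}h}{w}\,\de\tau\,,
\quad j=0,1\,,
$$
so that $h_0+zh_1$ is the remainder of $h$ modulo $w$. Let $N:=\cL_{\mu,\e}-\im\mu t$. Since $F_1/w$
is analytic inside $\gamma$, so is $(N-\im\mu z)h/w$, and Cauchy's theorem gives
$$
Nh_1=\im\mu h_0\,,\qquad Nh_0=-\im\mu\,\frac{\delta}{64}\,h_1\,.
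$$
At $\mu=0$ we have $h_0=\big(\ell_\e(t,1)-\frac{1}{64}\kappa\,\delta\,\pa_\sigma\ell_\e\big)Ee_+$.
Here $\ell_\e(t,1)=\frac12(y_++y_-)=\cO(\e^2)$ by \eqref{quadr}, while
$\delta\,\pa_\sigma\ell_\e=16\e^2+\cO(\e^3)$. So we can choose $\kappa$ analytic such that $h_0=0$ at
$\mu=0$. Then $h_0/\mu$ is analytic, and $\cL_{\mu,\e}$ acts on the pair
$\big(h_0/\mu,\frac\im8(1+r_0)h_1\big)$ by the matrix $\tU$. For $\e=0$ the second component of
$E\xi$ is
$$
\xi=\big(1-\mu(\tau-1)^2\big)\big((2\tau-1)e_++\mu(\tau-1)^2e_-\big)\,,
$$
and $w=(\tau-\frac12)^2+\cO(\mu^2)$. Thus, at $\mu=\e=0$, the second components of $h_0/\mu$ and
$h_1$ are $\frac14e_-$ and $2e_+$.

The four vectors are independent at the origin, hence nearby. They span an invariant subspace whose
eigenvalues lie in $|\lambda|<\frac12$, and this subspace is therefore $\cV_{\mu,\e}$.
\end{proof}

\end{document}
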